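\documentclass[a4paper]{article}

\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{amsthm}
\usepackage{titlesec}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PS}{\mathcal P}
\newcommand{\HS}{\mathcal H}
\newcommand{\KS}{\mathcal K}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\hyp}{\mathrm{I\!I}_{1,1}}
\newcommand{\vac}{\vert 0 \rangle}

\newtheoremstyle{thmbrk}{3pt}{3pt}{\itshape}{}{\bfseries}{}{\newline}{}
\theoremstyle{thmbrk}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\titleformat*{\section}{\bfseries\large}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title{\textbf{Lie brackets of physical states as three-point functions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof of Driscoll-Spittler's formula for the Lie bracket on the
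physical states of a vertex operator algebra of central charge $24$. Pairing the
bracket with a third state turns the isotropic oscillators into numbers, and a single
commutator then determines all the operators in the formula. For the Moonshine module
this simplifies the answer to a question of Borcherds.
\end{abstract}

\section{Introduction}
Conway and Norton \cite{CN} predicted that the Monster group acts on a graded vector
space whose trace functions are Hauptmoduln. Borcherds \cite{Bo92} confirmed this for
the Moonshine module $V^\natural$ of Frenkel, Lepowsky and Meurman \cite{FLM}. His
argument passes from $V^\natural$ to the Monster Lie algebra, which consists of the
physical states of a bosonic string.

The same passage is possible whenever $V$ is a vertex operator algebra of CFT-type and
central charge $24$ that carries a non-degenerate, invariant bilinear form. The
resulting Lie algebra $\g(V)$ is graded by the hyperbolic plane $\hyp$, and the
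no-ghost theorem provides isomorphisms
\begin{equation*}
  \eta_\alpha:V_{1-\alpha^2/2}\to\g(V)_\alpha,\qquad 0\ne\alpha\in\hyp.
\end{equation*}
For other uses of these Lie algebras see \cite{Bo90}, \cite{Car} and \cite{Mi23}.

Transporting the Lie bracket along these isomorphisms, and removing a cocycle sign,
gives products $\{\cdot,\cdot\}_{\alpha,\beta}$ on the weight spaces of $V$. Question 4
in Section 15 of \cite{Bo92} asks how to write them with the operations of $V$.
Driscoll-Spittler solved this problem in \cite[Theorem 4.7]{DS}. We give a simpler
proof of his result (Theorem \ref{main}):

\emph{Let $f\in\hyp$ be primitive and isotropic, and suppose that $a=(\alpha,f)$,
$b=(\beta,f)$ and $a+b$ are non-zero. Then all $v\in V_{1-\alpha^2/2}$ and
$w\in V_{1-\beta^2/2}$ satisfy
\begin{equation*}
  \{v,w\}_{\alpha,\beta}=\sum_{n_1,n_2=0}^\infty\sum_{k\in\Z}
  p^{\alpha,\alpha+\beta}_{n_1+n_2+k-(\alpha,\beta)}
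  \big(\imath_{n_1}(v)_k\jmath_{n_2}(w)\big).
\end{equation*}
Here $\imath_n=(-1)^nU_n(-\frac ba)$, $\jmath_n=U_n(-\frac ab)$ and
$p_n^{\alpha,\alpha+\beta}=U_n(\frac a{a+b})^*$ come from one family of operators,
given by $U_0(\lambda)=1$ and
\begin{equation*}
  nU_n(\lambda)=-\lambda\sum_{m=1}^n(1-\lambda)^{m-1}L_mU_{n-m}(\lambda).
\end{equation*}}

In \cite{DS} the sum over $k$ is printed with lower limit $0$, and the sums defining
$\imath_n$ and $\jmath_n$ lack their initial terms. Both are misprints, as we explain
after Theorem \ref{main}.

The proof in \cite{DS} expands the no-ghost isomorphisms in powers of the operator $E$
of \cite{BO} and \cite{Fr85} and follows these powers through the vertex operator. A
separate calculation with Schur polynomials then projects the result back to $V$. We
need neither step. We pair the bracket with a third state, so that the two arguments
and the value are treated alike. In this pairing each oscillator $f(-n)$ acts as a
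number (Proposition \ref{threepoint}). Substituting these numbers into a physical state
gives an eigenvector of a triangular operator on $V$ (Lemma \ref{substitution}), and
the formula follows. A further lemma only serves to match our operators with those of
\cite{DS}. Apart from basic vertex algebra identities we quote only the no-ghost
theorem, which is needed to state the result.

The guiding idea comes from string theory. Couplings of three transverse states were
computed in \cite{ADDF}, and their light-cone description is due to Mandelstam
\cite{Ma}. The closest work is that of Erler and Matsunaga \cite[Sections 3.2 and
4.1]{EM} and Erler \cite[Sections 3.4 and 3.5]{Er}. They compare covariant and
light-cone amplitudes by replacing the isotropic field with the Mandelstam map, and
Proposition \ref{threepoint} is an algebraic case of their replacement formula. They
use the BRST formalism and conformal transformations with operator-valued coefficients.
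In our proof the commutator in Lemma \ref{substitution} takes the place of this
machinery.

Section 2 fixes the notation for physical states and Section 3 states the no-ghost
theorem. Section 4 contains the proof and ends with an example and an extension to
roots in $f^\perp$.

\section{Vertex algebras and physical states}
We collect the standard formulas that enter the proof. References are \cite{Bo86},
\cite{FHL}, \cite{KAC}, \cite{Bo92} and \cite{Ju}, and our conventions agree with those
of \cite{DS}.

Throughout, $V=\bigoplus_{n\geq0}V_n$ is a real vertex operator algebra of central
charge $24$ with $V_0=\R\vac$. It carries a non-degenerate, invariant bilinear form
with $(\vac,\vac)=1$. This form is symmetric and the adjoint of $L_n$ is
$L_n^*=L_{-n}$. We write $Y(v,z)=\sum_kv_kz^{-k-1}$ and $V_{<N}=\bigoplus_{n<N}V_n$.

Let $\hyp$ be the even, unimodular lattice of signature $(1,1)$, put
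$\h=\hyp\otimes\R$, and let $V_{\hyp}$ be the lattice vertex algebra defined by a
cocycle $\epsilon$ with values $\pm1$. The vertex algebra $V\otimes V_{\hyp}$ is the
direct sum of the spaces
\begin{equation*}
  \HS(\alpha)=V\otimes S(\hat\h_-)e^\alpha,\qquad\alpha\in\hyp,
\end{equation*}
where $S(\hat\h_-)$ is the polynomial algebra in the oscillators $h(-n)$, $h\in\h$,
$n>0$. The operator $h(0)$ acts on $\HS(\alpha)$ by $(\alpha,h)$, and $h(n)$
annihilates $V\otimes e^\alpha$ for $n>0$. With $L(m)$ denoting the Virasoro modes of
the tensor product we have
\begin{gather}
  [h(m),h'(n)]=m\delta_{m+n,0}(h,h'),\qquad [L(m),h(n)]=-nh(m+n),\label{relations}\\
  L(m)(v\otimes e^\alpha)=(L_m+\delta_{m,0}\,\alpha^2/2)v\otimes e^\alpha
  \quad\text{for }m\geq0,\label{ground}\\
  Y(v\otimes e^\alpha,z)(w\otimes e^\beta)=\epsilon(\alpha,\beta)z^{(\alpha,\beta)}
  Y(v,z)w\otimes\exp\Big(\sum_{n>0}\alpha(-n)\frac{z^n}n\Big)e^{\alpha+\beta}.
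  \label{vertex}
\end{gather}
Since the $h(n)$ are the modes of $\vac\otimes h(-1)e^0$, the Borcherds identity gives
\begin{align}
  [h(n),x_k]&=\sum_{j\geq0}\binom nj(h(j)x)_{n+k-j},\label{commutator}\\
  (h(n)x)_k&=\sum_{j\geq0}(-1)^j\binom nj
  \big(h(n-j)x_{k+j}-(-1)^nx_{n+k-j}h(j)\big)\label{iterate}
\end{align}
for all $x\in V\otimes V_{\hyp}$ and $n,k\in\Z$.

The \emph{contravariant form} on $\HS(\alpha)$ is the symmetric bilinear form with
$(v\otimes e^\alpha,w\otimes e^\alpha)_0=(v,w)$ for which $h(n)$ is adjoint to $h(-n)$.
Vectors of different $L(0)$-weight are orthogonal. Let $\PS^1(\alpha)$ be the space of
$x\in\HS(\alpha)$ with $L(m)x=\delta_{m,0}x$ for all $m\geq0$, and let $\g(V)_\alpha$
be its quotient by the radical of $(\cdot,\cdot)_0$. The \emph{Lie algebra of physical
states} is $\g(V)=\bigoplus_\alpha\g(V)_\alpha$ with the bracket
$\big[[x],[y]\big]=[x_0y]$.

\section{The no-ghost isomorphisms}
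In this section we state the theorem of Goddard and Thorn \cite{GT} in the form given
to it by Borcherds. It is proved in \cite[Section 5]{Bo92} and in
\cite[Appendix A]{Ju}.

Fix a primitive isotropic vector $f\in\hyp$. The operators $f(n)$ commute with each
other. The vectors in $\HS(\alpha)$ that are killed by all $f(n)$ with $n>0$ form the
space
\begin{equation*}
  \KS(\alpha)=V\otimes\R[f(-1),f(-2),\dots]e^\alpha.
\end{equation*}
By (\ref{relations}) and (\ref{ground}) it is stable under $L(m)$ for $m\geq0$. We put
$\KS'(\alpha)=\sum_{n>0}f(-n)\KS(\alpha)$.
\begin{theorem}[no-ghost theorem]\label{noghost}
  Let $\alpha\notin f^\perp$. For each $v\in V_{1-\alpha^2/2}$ there is exactly one
  $\tilde v\in\PS^1(\alpha)\cap\KS(\alpha)$ with
  $\tilde v-v\otimes e^\alpha\in\KS'(\alpha)$. The map
  \begin{equation*}
    \eta_\alpha:V_{1-\alpha^2/2}\to\g(V)_\alpha,\quad v\mapsto[\tilde v],
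  \end{equation*}
  is a linear isomorphism, and $(\eta_\alpha(v),\eta_\alpha(w))_0=(v,w)$.
\end{theorem}
\noindent
These are the isomorphisms used in Section 4 of \cite{DS}, where $\tilde v$ is written
$p_{\mathcal T}(v\otimes e^\alpha)$. Indeed the projection $p_{\mathcal T}$ fixes
$\tilde v$ and kills $\KS'(\alpha)$. The products to be computed are
\begin{equation*}
  \{v,w\}_{\alpha,\beta}=\epsilon(\alpha,\beta)\,
  \eta_{\alpha+\beta}^{-1}\big([\eta_\alpha(v),\eta_\beta(w)]\big).
\end{equation*}

\section{Lie brackets and three-point functions}
We first find out what becomes of $\tilde v$ when its oscillators are replaced by
numbers. Then we show that the Lie bracket performs such a replacement. For
$\alpha,\beta\in\hyp$ we write
\begin{equation*}
  \gamma=\alpha+\beta,\qquad a=(\alpha,f),\qquad b=(\beta,f),\qquad c=a+b.
\end{equation*}

For $\lambda\in\R$ put $d_0(\lambda)=1$ and $d_m(\lambda)=-\lambda(1-\lambda)^{m-1}$
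for $m>0$. Summing a geometric series gives
\begin{equation}\label{geometric}
  d_n(\lambda)+\lambda\sum_{m=0}^{n-1}d_m(\lambda)=0\qquad\text{for }n>0.
\end{equation}
We define operators $U_n(\lambda)$ of degree $-n$ on $V$ by $U_0(\lambda)=1$ and
\begin{equation}\label{recursion}
  nU_n(\lambda)=\sum_{m=1}^nd_m(\lambda)L_mU_{n-m}(\lambda),
\end{equation}
and put $U_n(\lambda)=0$ for $n<0$. For a sign $s=\pm1$ let
\begin{equation*}
  H_{\lambda,s}=\sum_{m\geq0}s^md_m(\lambda)L_m.
\end{equation*}
Take $v\in V_N$ and $x=\sum_{n\geq0}s^nx^{(n)}$ with $x^{(n)}\in V_{N-n}$ and
$x^{(0)}=v$. In weight $N-n$ the equation $H_{\lambda,s}x=Nx$ reads
$nx^{(n)}=\sum_{m=1}^nd_m(\lambda)L_mx^{(n-m)}$, which is (\ref{recursion}). Thus
\begin{equation}\label{eigenvector}
  H_{\lambda,s}x=Nx\ \text{ and }\ x\in v+V_{<N}
  \quad\Longrightarrow\quad x=\sum_{n\geq0}s^nU_n(\lambda)v.
\end{equation}

For $r\in\R$ and $s=\pm1$ let $\sigma_{r,s}:\KS(\alpha)\to V$ be the linear map which
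substitutes $rs^n$ for $f(-n)$, that is
\begin{equation*}
  \sigma_{r,s}(v\otimes e^\alpha)=v\quad\text{and}\quad
  \sigma_{r,s}(f(-n)x)=rs^n\sigma_{r,s}(x)\quad\text{for }n>0.
\end{equation*}
\begin{lemma}\label{substitution}
  If $a\ne0$ and $v\in V_{1-\alpha^2/2}$, then
  $\sigma_{r,s}(\tilde v)=\sum_{n\geq0}s^nU_n(r/a)v$.
\end{lemma}
\begin{proof}
  Write $\lambda=r/a$, $\sigma=\sigma_{r,s}$ and $N=1-\alpha^2/2$, and consider
  $\hat H=\sum_{m\geq0}s^md_m(\lambda)L(m)$ on $\KS(\alpha)$. On this space $f(0)=a$
  and $f(j)=0$ for $j>0$. For $n>0$ and $x\in\KS(\alpha)$ we therefore get from
  (\ref{relations}) and (\ref{geometric})
  \begin{align*}
    \sigma\big([\hat H,f(-n)]x\big)
    &=n\sum_{m=0}^ns^md_m(\lambda)\,\sigma(f(m-n)x)\\
    &=ns^na\Big(d_n(\lambda)+\lambda\sum_{m=0}^{n-1}d_m(\lambda)\Big)\sigma(x)=0.
  \end{align*}
  So both $\sigma\hat H$ and $(H_{\lambda,s}+\alpha^2/2)\sigma$ turn $f(-n)$ into the
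  factor $rs^n$. They agree on $V\otimes e^\alpha$ by (\ref{ground}), hence on all of
  $\KS(\alpha)$. Since $\tilde v\in\PS^1(\alpha)$ we have $\hat H\tilde v=\tilde v$,
  and so $H_{\lambda,s}\sigma(\tilde v)=N\sigma(\tilde v)$. As $\tilde v$ has weight
  $1$, each of its terms containing an oscillator has its coefficient in $V_{<N}$.
  Thus $\sigma(\tilde v)\in v+V_{<N}$ and (\ref{eigenvector}) applies.
\end{proof}

For $x\in\KS(\alpha)$, $y\in\KS(\beta)$ and $t\in\KS(\gamma)$ we define the
\emph{three-point function}
\begin{equation*}
  \Phi(x,y,t)=\sum_{k\in\Z}(x_ky,t)_0.
\end{equation*}
The sum is finite because different weights are orthogonal.
\begin{prop}\label{threepoint}
  For all $\alpha,\beta\in\hyp$ and $x,y,t$ as above,
  \begin{equation*}
    \Phi(x,y,t)=\epsilon(\alpha,\beta)\sum_{k\in\Z}
    \big(\sigma_{-b,-1}(x)_k\,\sigma_{-a,1}(y),\,\sigma_{a,1}(t)\big).
  \end{equation*}
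\end{prop}
\begin{proof}
  Let $n>0$. All three vectors are killed by $f(j)$ for $j>0$. In particular the image
  of $f(-j)$ is orthogonal to $t$, and (\ref{commutator}) becomes
  $[f(\pm n),x_k]=ax_{k\pm n}$. Using (\ref{iterate}) in the first line and this
  commutator in the other two, we find
  \begin{align*}
    ((f(-n)x)_ky,t)_0&=-(-1)^nb\,(x_{k-n}y,t)_0,\\
    (x_kf(-n)y,t)_0&=-a\,(x_{k-n}y,t)_0,\\
    (x_ky,f(-n)t)_0&=(f(n)x_ky,t)_0=a\,(x_{k+n}y,t)_0.
  \end{align*}
  The shifts disappear on summing over $k$. So an oscillator $f(-n)$ in the first,
  second or third argument multiplies $\Phi$ by $-b(-1)^n$, $-a$ or $a$ respectively.
  The right-hand side of the claim behaves in the same way. We may therefore assume
  $x=v\otimes e^\alpha$, $y=w\otimes e^\beta$ and $t=u\otimes e^\gamma$. In
  (\ref{vertex}) only the constant term of the exponential pairs non-trivially with
  $t$, and setting $z=1$ gives $\Phi(x,y,t)=\epsilon(\alpha,\beta)\sum_k(v_kw,u)$.
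\end{proof}
\noindent
The first two rules have counterparts in the proof of \cite[Lemma 4.2]{DS}. The third
one replaces the projection to $V$ computed there. The three factors are the Laurent
coefficients at $1$, $0$ and $\infty$ of $a/(z-1)+b/z$, the derivative of the
Mandelstam map $a\log(z-1)+b\log z$.

These two results already determine the bracket. To obtain the formula in its original
notation we recall the operators of \cite{DS}, for $a,b,c\ne0$. The auxiliary
quantities used there are $b_m(T)=d_m(-T)$, $p^k_j(T)=\binom kjT^{k-j}$ and
$A(m)=d_m(a/c)$. With these values the definitions read as follows. Put
$\imath_{0,n}=\delta_{0,n}$ and
\begin{equation}\label{original}
  \imath_{k+1,n}=\sum_{m=1}^n(-1)^md_m(-b/a)\sum_{j=0}^k\binom kj(-m)^{k-j}\,
  \imath_{j,n-m}L_m.
\end{equation}
On $V_N$ put
\begin{equation}\label{weighted}
  \imath_n=\sum_{k=0}^NS_{k,N}\,\imath_{k,n},\qquad\text{where}\quad
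  \sum_{k=0}^NS_{k,N}T^k=\prod_{i=1}^N\Big(1+\frac Ti\Big).
\end{equation}
The operators $\jmath_n$ arise in the same way with $d_m(-a/b)$ in place of
$(-1)^md_m(-b/a)$. Finally
\begin{equation*}
  p_n^{\alpha,\gamma}=\sum_{\substack{n_1+\dots+n_l=n\\ l\geq0,\ n_i>0}}
  \Big(\prod_{i=1}^l\frac{d_{n_i}(a/c)}{n_i+\dots+n_l}\Big)L_{-n_l}\cdots L_{-n_1},
\end{equation*}
which is $1$ for $n=0$ and $0$ for $n<0$.
\begin{lemma}\label{dictionary}
  We have $\imath_n=(-1)^nU_n(-b/a)$, $\jmath_n=U_n(-a/b)$ and
  $p_n^{\alpha,\gamma}=U_n(a/c)^*$.
\end{lemma}
\begin{proof}
  The last identity is the recursion (\ref{recursion}) written out. For the first let
  $H=H_{-b/a,-1}$. For $v\in V_N$ we have
  \begin{equation*}
    (H-N)^{k+1}v=\sum_{m>0}(-1)^md_m(-b/a)\big((H-(N-m))-m\big)^kL_mv
  \end{equation*}
  with $L_mv\in V_{N-m}$. By the binomial theorem and (\ref{original}), induction on
  $k$ gives $\sum_n\imath_{k,n}(v)=(H-N)^kv$ for all $N$. Hence
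  \begin{equation*}
    x=\sum_n\imath_n(v)=\frac1{N!}\prod_{j=0}^{N-1}(H-j)\,v\in v+V_{<N}.
  \end{equation*}
  As $H-j$ maps $V_{<j+1}$ into $V_{<j}$ and $V_{<0}=0$, we get $(H-N)x=0$. Now apply
  (\ref{eigenvector}) and compare weights. The same argument with $H=H_{-a/b,1}$
  gives the second identity.
\end{proof}

\begin{theorem}\label{main}
  Let $V$ be as in Section 2, let $f\in\hyp$ be primitive and isotropic, and suppose
  that none of $\alpha$, $\beta$ and $\alpha+\beta$ lies in $f^\perp$. Then all
  $v\in V_{1-\alpha^2/2}$ and $w\in V_{1-\beta^2/2}$ satisfy
  \begin{equation*}
    \{v,w\}_{\alpha,\beta}=\sum_{n_1,n_2=0}^\infty\sum_{k\in\Z}
    p^{\alpha,\alpha+\beta}_{n_1+n_2+k-(\alpha,\beta)}
    \big(\imath_{n_1}(v)_k\jmath_{n_2}(w)\big).
  \end{equation*}
\end{theorem}
\begin{proof}
  Take $u\in V_{1-\gamma^2/2}$. Since $\tilde v_k\tilde w$ has weight $1-k$ and
  $\tilde u$ has weight $1$, only $k=0$ contributes to
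  $\Phi(\tilde v,\tilde w,\tilde u)$. As $\eta_\gamma$ is an isometry, we obtain
  \begin{equation*}
    (\{v,w\}_{\alpha,\beta},u)=\epsilon(\alpha,\beta)(\tilde v_0\tilde w,\tilde u)_0
    =\epsilon(\alpha,\beta)\Phi(\tilde v,\tilde w,\tilde u).
  \end{equation*}
  We apply Proposition \ref{threepoint}, and then Lemma \ref{substitution} to each of
  $\tilde v$, $\tilde w$ and $\tilde u$. In the notation of Lemma \ref{dictionary} the
  result is the finite sum
  \begin{equation*}
    \sum_{n_1,n_2,n_3\geq0}\sum_{k\in\Z}
    \big(\imath_{n_1}(v)_k\jmath_{n_2}(w),\,U_{n_3}(a/c)u\big).
  \end{equation*}
  The two entries have the same weight only if $n_3=n_1+n_2+k-(\alpha,\beta)$. Moving
  $U_{n_3}(a/c)$ to the left turns it into $p^{\alpha,\gamma}_{n_3}$. The theorem
  follows because the form is non-degenerate on $V_{1-\gamma^2/2}$.
\end{proof}

As an example let $v$ and $w$ be primary. Then only $n_1=n_2=0$ contributes and
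\begin{equation*}
  \{v,w\}_{\alpha,\beta}=\sum_{n\geq0}U_n(a/c)^*\,v_{n+(\alpha,\beta)}w.
\end{equation*}
Let $e\in\hyp$ be isotropic with $(e,f)=1$, and take $\alpha=e+f$, $\beta=e-2f$,
$v=\vac$ and a non-zero primary $w\in V_3^\natural$. We get
$\{\vac,w\}_{\alpha,\beta}=w$, and this comes entirely from the term with $k=-1$ in
Theorem \ref{main} and the terms with $k=0$ in (\ref{weighted}). So the printed lower
limits in \cite{DS}, which are $0$ for the first sum and $1$ for the second, have to be
corrected as above. The example in \cite{DS}, which contains $v_{-2}w$, already uses
the corrected ranges.

The proof also covers non-zero $\alpha$, $\beta$ and $\gamma$ of which some lie in
$f^\perp$. Such a vector $\delta$ is isotropic, and $\eta_\delta$ is defined on $V_1$
by using $e$ instead of $f$. Every $u\in V_1$ is primary because
$(L_1u,\vac)=(u,L_{-1}\vac)=0$. Hence $\eta_\delta(u)$ is represented by
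$u\otimes e^\delta\in\KS(\delta)$, which every $\sigma_{r,s}$ sends to $u$. Proposition
\ref{threepoint} has no restriction on $a$, $b$ and $c$. So the formula remains true
with the operators of Lemma \ref{dictionary}, provided that $U_n(\lambda)$ is read as
$\delta_{n,0}$ when the denominator of $\lambda$ vanishes.

For the Moonshine module this extension is not needed, since $V_1^\natural=0$. In that
case Theorem \ref{main} describes all brackets between root spaces of the Monster Lie
algebra whose roots do not sum to zero, and so recovers the answer of \cite{DS} to
Borcherds' question.

\end{document}
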